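\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hol}{\mathscr{O}}
\newcommand{\sep}{\begin{center}---\end{center}}
\numberwithin{equation}{section}

\title[A Dolbeault-Grothendieck lemma via blow-ups]
{A Dolbeault-Grothendieck lemma on complex spaces via blow-ups}
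\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson and Samuelsson proved that the structure sheaf of a reduced complex
space of pure dimension has a fine resolution by sheaves of $(0,q)$-currents that
contain the smooth forms and agree with them on the regular part. We give a short
construction of such sheaves, without integral formulas or residue currents. Our
sheaves are canonical, they form an algebra, and their sections become smooth on
a resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}

On a complex manifold $X$ of dimension $n$, the sheaves $\E^X_{0,q}$ of smooth
$(0,q)$-forms fit into an exact sequence
\begin{equation}\label{dolb}
0\to\hol^X\hookrightarrow\E^X_{0,0}\stackrel{\dbar}{\longrightarrow}\E^X_{0,1}
\stackrel{\dbar}{\longrightarrow}\cdots\stackrel{\dbar}{\longrightarrow}\E^X_{0,n}\to0 .
\end{equation}
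This is the Dolbeault-Grothendieck lemma. The $\E^X_{0,q}$ admit multiplication
by smooth functions, so they are fine, and the cohomology of a holomorphic vector
bundle can therefore be computed from the global $\dbar$-equation.

For singular $X$ the smooth forms no longer suffice. Ancona and Gaveau replaced
them by forms on a desingularization subject to jet conditions. They treated
normal spaces with smooth singular locus, under further assumptions on the
exceptional divisor; see the account and references in \cite[Section~1]{AS}.
Arbitrary reduced spaces of pure dimension were treated by Andersson and
Samuelsson, \cite{AS}, using Koppelman formulas built from residue currents. In
this paper we obtain their Dolbeault-Grothendieck lemma by an induction over the
blow-ups in a resolution of singularities.

\sep

\noindent Let $X$ be a reduced complex space of pure dimension $n$. A form on
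$X_{reg}$ is called smooth on $X$ if, near each point of $X$, it is the pullback
of a smooth form under an embedding of $X$ in a manifold. This gives sheaves
$\E^X_{p,q}$, and the currents on $X$ are the continuous functionals on their
compactly supported sections. The following example, from \cite{AS}, shows that
\eqref{dolb} need not be exact.

\begin{example}\label{curve}
On the plane curve $(z,w)=(t^3,t^7+t^8)$ consider
$\phi=\bar w\,d\bar z=3(\bar t^9+\bar t^{10})\,d\bar t$. If $\dbar u=\phi$ had a
solution smooth on $X$ near $0$, the antiholomorphic part of its Taylor series
would show that $t^{10}/10+t^{11}/11\in\C[[t^3,t^7+t^8]]$. But every series in
this ring has the same coefficient at $t^{10}$ as at $t^{11}$.
\end{example}

The result we prove is the main theorem of \cite{AS}, with the addition of (iv).

\begin{theorem}\label{main}
On every reduced complex space $X$ of pure dimension $n$ there are fine sheaves
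$\A^X_q\supset\E^X_{0,q}$ of $(0,q)$-currents, compatible with isomorphisms and
with restriction to open subsets, such that
\begin{itemize}
\item[(i)] $\A^X=\bigoplus_q\A^X_q$ is an $\E^X_{0,*}$-module,
\item[(ii)] $\A^X_q=\E^X_{0,q}$ on $X_{reg}$,
\item[(iii)] the sequence
\[
0\to\hol^X\hookrightarrow\A^X_0\stackrel{\dbar}{\longrightarrow}\A^X_1
\stackrel{\dbar}{\longrightarrow}\cdots\stackrel{\dbar}{\longrightarrow}\A^X_n\to0
\]
is an exact complex,
\item[(iv)] $\A^X$ is a subalgebra of $\pi_*\E^Y_{0,*}$, where $\pi\colon Y\to X$
is the canonical resolution of singularities.
\end{itemize}
\end{theorem}

As in the smooth case, a fine resolution computes cohomology.

\begin{corollary}
If $E\to X$ is a holomorphic vector bundle, then $H^q(X,\hol(E))$ is the $q$th
cohomology group of the complex $(\A_*(X,E),\dbar)$.
\end{corollary}

The sheaves in \cite{AS} are generated from the smooth forms by iterating
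integral operators. Ours are defined differently. We do not claim that the two
coincide, and we do not obtain the Koppelman formulas, which are a separate
theorem in \cite{AS}. By (iv), our currents put no mass on nowhere dense analytic
sets, so they share the standard extension property of those in \cite{AS}.

\sep

\noindent The definition of $\A^X$ is easy to state. Factor $\pi$ into blow-ups
$Y=X_r\to\cdots\to X_0=X$, and let $h_1,\dots,h_j$ be local equations of the
exceptional divisors on $X_j$. Then $\A^X$ consists of the sums
\[
\phi_0+\phi_1+\cdots+\phi_r,\qquad
\phi_j\in(\bar h_1,d\bar h_1)\cdots(\bar h_j,d\bar h_j)\,\E^{X_j}_{0,*}.
\]

To prove exactness we embed $X$ locally in a manifold $M$, with ideal $\J$. It is
classical that $\E^M_{0,*}/\J\E^M_{0,*}$ is a resolution of $\hol^X$. Its
sections are not forms on $X$, even at regular points, since they retain the
antiholomorphic normal directions. It does map to $\A^X$, however, and we show
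one blow-up at a time that this map is a quasi-isomorphism, that is, an
isomorphism on cohomology sheaves. The mechanism is as follows. A form that
vanishes antiholomorphically along the center is flat there up to an
$\hol$-linear homotopy, and flat forms are unaffected by the blow-up.

Besides standard local analytic geometry we use two classical theorems:
resolution of singularities, on which \cite{AS} also depends, and Malgrange's
theorem on ideals of smooth functions. Pseudomeromorphic currents, free
resolutions, structure forms and integral kernels are not needed, and the depth
of $\hol^X$ plays no role.

\sep

\noindent Several of the ingredients have appeared before. The idea of using
smooth forms on a desingularization, with conditions along the exceptional
divisor, is due to Ancona and Gaveau, who also used it to resolve the constant
sheaf on any reduced space, \cite{AG}. For a submanifold $Z$, the ideal $\N_Z$
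below is the one by which Yu, \cite{Yu}, defines the Dolbeault algebra of a formal
neighborhood. The invariance of flat functions under blow-ups is well known, cf.\
\cite{KS}, as is the use of an Euler field and Borel's lemma to prove a formal
Poincar\'e lemma. Baran, \cite{Ba}, glues the complexes $\E^M_{0,*}/\J\E^M_{0,*}$
semi-simplicially into a soft resolution on any complex space; its terms are not
sheaves of currents on $X$. The method of \cite{AS} is extended to non-reduced
spaces in \cite{AL}.

\smallskip

Section~\ref{Nsec} introduces the ideals $\N_Z$ and compares them with flat
forms. Section~\ref{blowsec} contains the two facts that make up the induction
step. In Section~\ref{Asec} we define $\A^X$ and prove Theorem~\ref{main}, and in
Section~\ref{exsec} we describe $\A^X$ for isolated singularities and curves.

\section{The sheaves $\N_Z$ and $\B_Z$}\label{Nsec}

Let $M$ be a complex manifold and write $\hol=\hol^M$ and
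$\E=\bigoplus_q\E^M_{0,q}$. Let $X\subset M$ be an analytic subset and
$\J\subset\hol$ its radical ideal sheaf. A hat denotes completion at a point. The
following theorem is due to Malgrange; see \cite[Chapter~VI]{Mal} or
\cite[Chapter~VI]{Tou}.

\begin{theorem}\label{malg}
{\rm(a)} Let $U\subset\R^d$ be open and let $g_1,\dots,g_k\colon U\to\C^l$ be
real-analytic. A smooth map $U\to\C^l$ is a linear combination of the $g_i$ with
smooth coefficients if, at every point of $U$, its Taylor series is a linear
combination of those of the $g_i$ with formal power series as coefficients.

{\rm(b)} The stalks of $\E^M_{0,0}$ are flat over those of $\hol$.
\end{theorem}

By (b), the sequence \eqref{dolb} on $M$ is a bounded exact complex of flat
$\hol$-modules. It therefore stays exact when tensored with $\hol/\J$, so
\begin{equation}\label{start}
\hol^X\to\E/\J\E\quad\text{is a quasi-isomorphism.}
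\end{equation}

A closed set $Z\subset M$ has \emph{normal crossings} if, in suitable local
coordinates, it is a finite union of coordinate subspaces of any dimensions. We
call these subspaces its \emph{sheets}; the cases $Z=\emptyset$ and $Z=M$ are
allowed. Two sets have normal crossings \emph{together} if the same coordinates
can be used for both. For $\xi=\sum\xi_I\,d\bar z^I$ we put
$\partial_z^\alpha\xi=\sum(\partial^{\alpha}\xi_I/\partial z^\alpha)\,d\bar z^I$.

\begin{definition}
If $Z$ has normal crossings, $\N_Z\subset\E$ is the sheaf of forms $\xi$ such
that every $\partial_z^\alpha\xi$, $|\alpha|\ge0$, has zero pullback to every
sheet of $Z$. We let $\B_Z$ be the image of $\N_Z$ in $\E/\J\E$.
\end{definition}

Clearly $\N_Z$ is an ideal, stable under $\dbar$ and closed under
$C^\infty$-limits. If $z=g(w)$ is holomorphic, then $g^*d\bar z_i$ has
antiholomorphic coefficients, so $\partial_w^\alpha g^*\xi$ is a combination of
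the forms $g^*\partial_z^\gamma\xi$. Hence $\N_Z$ does not depend on the
coordinates, and
\begin{equation}\label{funct}
g^*\N_Z\subset\N_{Z'}\qquad\text{if } g(Z')\subset Z,
\end{equation}
because each sheet of $Z'$ is locally mapped into a sheet of $Z$.

In coordinates centered at $x$ and adapted to $Z$, write the Taylor series of
$\xi$ as
\[
T_x\xi=\sum_m\xi_m\,\overline m,\qquad \xi_m\in\widehat\hol_x=\C[[z]],
\]
where $m$ runs through the monomial forms $z^\beta dz^I$. We say that $m$
\emph{lives on} $Z$ if it has nonzero pullback to some sheet through $x$. The
definition of $\N_Z$ then reads
\begin{equation}\label{taylor}
\xi\in\N_Z\iff\text{at every point, $\xi_m=0$ for all $m$ living on $Z$.}
\end{equation}

\begin{lemma}\label{division}
Let $Z$ have normal crossings.
\begin{itemize}
\item[(i)] A form $\xi$ is in $\J\E+\N_Z$ if and only if, at every point $x$,
$\xi_m\in\widehat\J_x$ for all $m$ living on $Z$. In particular, taking $Z=M$,
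$\xi\in\J\E$ if and only if this holds for all $m$.
\item[(ii)] $\N_Z\cap\J\E=\J\N_Z$, so that $\B_Z=\N_Z/\J\N_Z$.
\item[(iii)] If $Z=\{z_1\cdots z_k=0\}$, then $\N_Z$ is the product of the ideals
$(\bar z_i,d\bar z_i)\subset\E$, $i\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
The holomorphic forms with zero pullback to all sheets of $Z$ make up a coherent
sheaf. Its stalk at any point is generated by finitely many monomials, and the
monomials not living on $Z$ are the monomial multiples of these. Let $\theta_k$
be local generators of this sheaf and $f_i$ local generators of $\J$. We have
$\bar\theta_k\in\N_Z$, and by \eqref{taylor} every Taylor series of a section of
$\N_Z$ is a formal combination of the $\bar\theta_k$. By Theorem~\ref{malg}(a),
the $\bar\theta_k$ generate $\N_Z$. This gives (iii).

In the same way, the condition in (i) says that each $T_x\xi$ is a formal
combination of the $f_i\,d\bar z^I$ and the $\bar\theta_k$. If
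$\xi\in\N_Z\cap\J\E$, then all $\xi_m$ are in $\widehat\J_x$ and only monomials
not living on $Z$ occur, so each $T_x\xi$ is a formal combination of the
$f_i\bar\theta_k$. Thus (i) and (ii) also follow from Theorem~\ref{malg}(a).
\end{proof}

Now let $V\subset Z$ be a closed submanifold such that $V$ and $Z$ have normal
crossings together. Let $\F_V\subset\E$ be the sheaf of forms that are \emph{flat}
on $V$, meaning that their Taylor series vanish at all points of $V$. Let
$\B_{Z,V}\subset\B_Z$ be the image of $\N_Z\cap\F_V$.

\begin{lemma}\label{euler}
The complex $\B_Z/\B_{Z,V}$ is exact.
\end{lemma}

\begin{proof}
By Lemma~\ref{division}(ii) this complex is $\Q/\J\Q$, where
$\Q=\N_Z/(\N_Z\cap\F_V)$. It vanishes outside $V$. At a point of $V$ choose
centered coordinates $z=(z',z'')$, adapted to $Z$, with $V=\{z'=0\}$. Let
$\iota$ be contraction with $\sum\bar z'_i\,\partial/\partial\bar z'_i$, and put
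\[
\Lambda=\dbar\iota+\iota\dbar .
\]
The operator $\iota$ is $\hol$-linear and preserves $\F_V$. It also preserves
$\N_Z$, since it commutes with $\partial^\alpha_z$ and the vector field is
tangent to every coordinate subspace. Thus $\Lambda$ acts on $\Q/\J\Q$ and
induces zero on its cohomology. It is enough to prove that $\Lambda$ is bijective
on $\Q$, for then it is an automorphism of the complex $\Q/\J\Q$ as well.

Let $\xi$ be a section of $\N_Z$ over a small polydisc. Its Taylor expansion in
$z',\bar z'$ is a formal sum of terms
\[
\tau=a(z'')\,z'^\alpha\bar z'^\beta\,d\bar z^I,\qquad
a=\frac1{\alpha!\,\beta!}\,
\big(\partial_{z'}^\alpha\partial_{\bar z'}^\beta\xi_I\big)(0,z'').
\]
We claim that $\tau\in\N_S$ whenever $S$ is $V$ or a sheet of $Z$. This is clear
if $z'^\beta dz^I$ does not live on $S$. If it does, then the function $\xi_I$ is
in $\N_S$ and the derivatives in $\partial^\beta_{\bar z'}$ are tangent to $S$,
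so $\partial_{z'}^\alpha\partial_{\bar z'}^\beta\xi_I\in\N_S$. The projection
$z\mapsto(0,z'')$ maps $S$ into itself, so $a\in\N_S$ by \eqref{funct}. The claim
follows.

We have $\Lambda\tau=\nu_\tau\tau$, where $\nu_\tau$ is the number of factors
$\bar z'_i$ and $d\bar z'_i$ in $\tau$. Since $\tau\in\N_V$, the terms with
$\nu_\tau=0$ vanish. Hence $\xi$ is flat on $V$ if $\Lambda\xi$ is, and $\Lambda$
is injective on $\Q$. For surjectivity, let $\chi$ be a cutoff function equal to
$1$ near $0$. As in the proof of Borel's lemma, if the constants $R_\tau$ grow
fast enough, then
\[
\eta=\sum_{\tau\neq0}\nu_\tau^{-1}\chi(R_\tau z')\,\tau
\]
converges in $C^\infty$ on a smaller polydisc and has the expansion
$\sum\nu_\tau^{-1}\tau$. As $\N_Z$ is a closed ideal, $\eta\in\N_Z$, and
$\Lambda\eta-\xi$ is flat on $V$.
\end{proof}

\section{Blow-ups of $X\subset M$ (the embedded context)}\label{blowsec}

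Modules over the smooth functions have no higher direct images. We will use
freely that, as a consequence, direct images preserve short exact sequences and
bounded exact complexes of such sheaves, and hence quasi-isomorphisms between
bounded complexes of them.

Let $C\subset Z$ be a closed submanifold of $M$ of positive codimension, such
that $C$ and $Z$ have normal crossings together. Let $\sigma\colon M'\to M$ be
the blow-up along $C$. Then $C'=\sigma^{-1}C$ and $Z'=\sigma^{-1}Z$ have normal
crossings together. We form the sheaves $\B_{Z'}$ and $\B_{Z',C'}$ on $M'$ with
respect to the strict transform $X'$ of $X$.

\begin{proposition}\label{blow}
The pullback $\sigma^*\colon\B_Z\to\sigma_*\B_{Z'}$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
First, $\sigma^*\colon\F_C\to\sigma_*\F_{C'}$ is bijective. Only surjectivity
needs an argument. Let $C=\{z'=0\}$, and let $u$ be a local equation of $C'$, so
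that $|u|$ is comparable to $|z'|$. The vector fields $\partial/\partial z_i$ lift
to meromorphic vector fields on $M'$ with poles only along $C'$. A form that is
flat on $C'$ has all its derivatives $O(|u|^k)$ for every $k$. Since $\sigma$ is
proper, the form it defines on $M\setminus C$ thus has all its derivatives locally
$O(|z'|^k)$ for every $k$. Its extension by zero is therefore smooth, and flat on
$C$.

By \eqref{taylor} and Lemma~\ref{division}(i), membership in $\N_Z$ and in $\J\E$
is decided by Taylor series, and the same is true on $M'$. For flat forms these
conditions hold trivially on $C$ and $C'$. At all other points they correspond to
each other, since $\sigma$ is an isomorphism there. Hence
$\sigma^*\colon\B_{Z,C}\to\sigma_*\B_{Z',C'}$ is an isomorphism. By
Lemma~\ref{euler}, the inclusions $\B_{Z,C}\subset\B_Z$ and
$\sigma_*\B_{Z',C'}\subset\sigma_*\B_{Z'}$ are quasi-isomorphisms, and the
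proposition follows.
\end{proof}

\sep

\noindent Next we show that vanishing along $C$ can be tested on a resolution of
$X$. We need the following well-known fact.

\begin{lemma}\label{rank}
If a holomorphic germ $g\colon(\C^k,0)\to(\C^d,0)$ has generic rank $d$, then
$g^*$ is injective on formal power series and on formal holomorphic forms.
\end{lemma}

\begin{proof}
The $dg_i$ are linearly independent over the fraction field of the ring of formal
power series. So if $f\circ g=0$, the chain rule gives
$(\partial f/\partial z_i)\circ g=0$ for all $i$. By iteration all derivatives of
$f$ vanish at $0$, so $f=0$. The statement for forms follows, as the $dg^I$ are
linearly independent too.
\end{proof}

We also use two standard facts about analytic germs. The multiplicity of a
pure-dimensional analytic set is upper semicontinuous and is the sum of the
multiplicities of the local irreducible components, \cite[\S11]{Ch}. The completed
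local ring of an irreducible germ is a domain, \cite[\S\S44--45]{Na}.

\begin{lemma}[Main lemma]\label{mainlemma}
Assume that $X$ has pure dimension $n$ and locally constant multiplicity along a
closed submanifold $C\subset X$. Let $D\subset M$ be such that $C$ and $D$ have
normal crossings together. Let $p\colon Y\to X$ be a modification such that $Y$
is smooth and $W=p^{-1}C$ has normal crossings. If $\xi$ is a section of $\N_D$
and $p^*\xi\in\N_W$, then the class of $\xi$ in $\E/\J\E$ is a section of
$\B_{D\cup C}$.
\end{lemma}

\begin{proof}
We have $\xi_m=0$ when $m$ lives on $D$. By Lemma~\ref{division}(i) it remains to
prove that $\xi_m\in\widehat\J_x$ when $x\in C$ and $m$ lives on $C$. Completion
commutes with finite intersections of ideals. So it suffices to fix an
irreducible component $X^1$ of the germ $(X,x)$ and to show that $\xi_m$ is zero
in $\widehat\hol^{X^1}_x$.

The component $X^1$ contains the germ $(C,x)$. Otherwise there would be points of
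$C$ arbitrarily close to $x$ that lie only on the other components, and the
multiplicity of $X$ would be smaller there than at $x$.

Shrink $M$ around $x$, and let $Y^1$ be the connected component of $Y$ that is
mapped onto $X^1$. Then $p\colon W\cap Y^1\to C$ is proper and surjective. Cover
its fiber over $x$ by finitely many coordinate polydiscs in $Y^1$, adapted to $W$
and centered at points of the fiber. The images of the sheets of $W$ in these
polydiscs cover a neighborhood of $x$ in $C$. By Sard's theorem there is thus a
point $y\in Y^1$ over $x$, and a sheet $H$ of $W$ through $y$, such that
$p\colon H\to C$ has generic rank $\dim C$.

In the coordinates $w$ at $y$ write $p^*\xi_m=\sum_\gamma c_{m\gamma}w^\gamma$.
Then
\[
T_y(p^*\xi)=\sum_m p^*\xi_m\,\overline{p^*m}
=\sum_\gamma w^\gamma\,\overline{p^*\theta_\gamma},
\qquad\text{where}\quad\theta_\gamma=\sum_m\bar c_{m\gamma}\,m .
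\]
Since $p^*\xi\in\N_W$, each formal form $p^*\theta_\gamma$ has zero pullback to
$H$, by \eqref{taylor}. By Lemma~\ref{rank}, each $\theta_\gamma$ has zero
pullback to $C$. This means that $p^*\xi_m=0$ for all $m$ living on $C$.

Finally, $p^*\colon\widehat\hol^{X^1}_x\to\widehat\hol^Y_y$ is injective. Indeed,
take a finite map $t\colon(X^1,x)\to(\C^n,0)$. Then $\widehat\hol^{X^1}_x$ is a
domain that is finite over $\C[[t]]$, so each of its nonzero ideals contains a
nonzero element of $\C[[t]]$. But $t\circ p$ has generic rank $n$, so by
Lemma~\ref{rank} the kernel of $p^*$ contains no such element.
\end{proof}

\section{The sheaf $\A^X$}\label{Asec}

Now let $X$ be any reduced complex space of pure dimension $n$. We use Hironaka's
theorem in the canonical form due to Bierstone and Milman; see
\cite[(1.2), (1.3), Theorem~1.6 and \S13]{BM1} and also \cite[\S1]{BM2}.

\begin{theorem}\label{hiro}
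There is a modification $\pi\colon Y\to X$, with $Y$ smooth, which over each
relatively compact open set $X_0\subset X$ is a finite composition
$X_r\to\cdots\to X_0$ of blow-ups. The centers $C_j\subset X_j$ are smooth, lie
over $X_{sing}$, and have the following properties.
\begin{itemize}
\item[(a)] The Hilbert-Samuel function of $X_j$, and hence its multiplicity, is
locally constant on $C_j$.
\item[(b)] If $X_0$ is small enough, it has a closed embedding in a manifold
$M_0$ for which the following holds. Let $M_{j+1}\to M_j$ be the blow-up along
$C_j$, so that $X_{j+1}$ is the strict transform of $X_j$. Let $D_0=\emptyset$,
and let $D_{j+1}\subset M_{j+1}$ be the preimage of $D_j\cup C_j$. Then $D_j$ and
$C_j$ have normal crossings together for $j<r$, and so do $D_r$ and $X_r$.
\item[(c)] The sequence of blow-ups is compatible with isomorphisms and with
restriction to open subsets, up to blow-ups with empty center.
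\end{itemize}
\end{theorem}

All $X_j$ are reduced and of pure dimension $n$. The set $D_j$ is the union of
$j$ smooth transversal hypersurfaces, the strict transforms of the successive
exceptional divisors. Let $h_1,\dots,h_j$ be the restrictions to $X_j$ of their
local equations. Up to units these do not depend on the embedding. In fact, on
$X_{j+1}$ the function $h_{j+1}$ generates the pullback of the ideal of $C_j$.
For $i\le j$, the new $h_i$ is the pullback of the old one, divided by $h_{j+1}$
over those points near which the old one vanishes identically on $C_j$. Thus
\[
\mathscr L_0=\E^{X_0}_{0,*},\qquad
\mathscr L_j=(\bar h_1,d\bar h_1)\cdots(\bar h_j,d\bar h_j)\,\E^{X_j}_{0,*}
\]
are intrinsic sheaves of ideals. By Lemma~\ref{division}(iii), $\mathscr L_j$
consists of the pullbacks to $X_j$ of the forms in $\N_{D_j}$.

\begin{definition}\label{Adef}
Over $X_0$, let $\A^{(j)}\subset\pi_*\E^Y_{0,*}$ be the sum of the direct images
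of $\mathscr L_j,\dots,\mathscr L_r$, all forms being pulled back to $Y$. Put
$\A^{(r+1)}=0$ and $\A^X=\A^{(0)}$.
\end{definition}

Each $\A^{(j)}$ is a graded subcomplex. A blow-up with empty center only repeats
a term in the sum. By (c), therefore, $\A^X$ is defined on all of $X$ and is
compatible with isomorphisms and with restriction to open subsets.

\begin{proof}[Proof of Theorem~\ref{main}]
A section $\phi$ of $\pi_*\E^Y_{0,q}$ defines the $(0,q)$-current
$\psi\mapsto\int_Y\phi\wedge\pi^*\psi$ on $X$. This current determines $\phi$,
since $\pi$ is an isomorphism over $X_{reg}$, whose preimage is dense. The
identification respects products with smooth forms and, by Stokes' theorem,
$\dbar$. Thus $\A^X$ is a complex of currents in degrees $0,\dots,n$, and
\[
\E^X_{0,*}\subset\A^X\subset\pi_*\E^Y_{0,*}.
\]
These inclusions give (ii). If $j\le k$, the product of sections of $\mathscr L_j$
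and $\mathscr L_k$ is a section of $\mathscr L_k$. This gives (iv), hence (i), and
so the sheaves $\A^X_q$ are fine.

Statement (iii) is local, so we may assume that $X=X_0\subset M_0$ is as in (b).
Put $C_r=X_r$, and let $\rho_j\colon M_j\to M_0$ be the composed maps. For
$0\le j\le r$, form the sheaves $\B$ on $M_j$ with respect to $X_j$, and let
\[
\G_j=(\rho_j)_*\B_{D_j},\qquad \G'_j=(\rho_j)_*\B_{D_j\cup C_j}\subset\G_j .
\]
These are complexes of sheaves supported on $X$. We claim that pullback to $Y$
is a quasi-isomorphism
\begin{equation}\label{claim}
\G_j\to\A^{(j)},\qquad 0\le j\le r.
\end{equation}
Since $\G_0=\E/\J\E$, the case $j=0$ and \eqref{start} then give (iii).

We prove the claim by descending induction, using the commutative diagram with
exact rows
\[
\begin{array}{ccccccccc}
0&\to&\G'_j&\to&\G_j&\to&\G_j/\G'_j&\to&0\\[2pt]
&&\big\downarrow{\scriptstyle\lambda}&&\big\downarrow&&
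\big\downarrow{\scriptstyle\mu}&&\\[2pt]
0&\to&\A^{(j+1)}&\to&\A^{(j)}&\to&\A^{(j)}/\A^{(j+1)}&\to&0 .
\end{array}
\]
By the five lemma it is enough to see that $\lambda$ is a quasi-isomorphism and
that $\mu$ is bijective.

If $j<r$, then $\lambda$ is the composition $\G'_j\to\G_{j+1}\to\A^{(j+1)}$. The
first map is a quasi-isomorphism by Proposition~\ref{blow}, and the second by the
induction hypothesis. If $j=r$, we must show that $\G'_r$ is exact. A form that is
flat on $X_r$ has zero class, by Lemma~\ref{division}(i). Hence
$\B_{D_r\cup X_r,X_r}=0$, and the exactness follows from Lemma~\ref{euler}.

The map $\mu$ is surjective by Definition~\ref{Adef}. To see that it is
injective, let $p\colon Y\to X_j$ be the composed map and put $W=p^{-1}C_j$. If
$j=r$, then $W=Y$. If $j<r$, the preimage of $C_j$ in $M_r$ is a hypersurface
contained in $D_r$, and $W$ is its intersection with $X_r$. In both cases $W$ has
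normal crossings. For $k>j$ the map $Y\to M_k$ sends $W$ into $D_k$, so
\eqref{funct} gives
\[
\A^{(j+1)}\subset\pi_*\N_W .
\]
Consider a germ of $\G_j$ whose image is in $\A^{(j+1)}$. Over the preimage of a
small open set in $M_0$, it is represented by a section $\xi$ of $\N_{D_j}$ with
$p^*\xi\in\N_W$. Lemma~\ref{mainlemma} applies, by (a) if $j<r$ and since $X_r$ is
smooth if $j=r$. It shows that the germ is in $\G'_j$. Hence $\mu$ is injective,
which proves \eqref{claim} and the theorem.
\end{proof}

\section{Isolated singularities and the one-dimensional case}\label{exsec}

Suppose that $X_{sing}$ is a single point $x$, and let $W=\pi^{-1}(x)$. Then
$C_0=\{x\}$, and $D_j$ is the preimage of $x$ for each $j\ge1$. So
$\mathscr L_1,\dots,\mathscr L_r$ all pull back into $\mathscr L_r=\N_W$, and
\[
\A^X=\E^X_{0,*}+\pi_*\N_W .
\]

If $X$ is an irreducible germ of a singular curve, then $Y$ is its normalization.
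With a coordinate $t$ on $Y$ that vanishes at $W$ we have
$\N_W=(\bar t,d\bar t)$, and thus
\[
\A^X_0=\E^X_{0,0}+\pi_*\big(\bar t\,\E^Y_{0,0}\big),\qquad
\A^X_1=\pi_*\E^Y_{0,1}.
\]
In particular, the equation in Example~\ref{curve} has the solution
$u=3\bar t^{10}/10+3\bar t^{11}/11$ in $\A^X_0$.

\end{document}
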